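# Random greedy MIS: optimal query depth for every maximum degree, and polynomial query complexity at every vertex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mitrović and Sheu proved that the recursive oracle for the random greedy maximal independent set has depth $O(\log n)$ with high probability. We show that on $n$-vertex graphs of maximum degree $\Delta$ the worst-case depth is
$$\Theta\!\left(\frac{\log n}{\log(1+\log n/\log\Delta)}\right)$$
for all $2\le\Delta\le n$. The same holds for the number of rounds of the parallel greedy algorithm. The upper bound follows from an estimate for the entire recursion tree of an arbitrary vertex. That estimate also shows that, without memoization, the oracle makes $\Delta^{O(1)}$ calls in expectation from every vertex of every graph. Previously this was known for trees, and the bound for general graphs was $2^{O(\Delta)}$.

## 1. Introduction

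Let $G=(V,E)$ be a graph with $n$ vertices and maximum degree at most $\Delta$, where $\Delta\ge2$. Order $V$ uniformly at random, and let $I$ be the greedy maximal independent set for this order.

The *recursive oracle* decides whether $v\in I$ by calling itself on the earlier neighbours of $v$, in increasing order. It answers NO as soon as one call answers YES, and answers YES if none does. Answers are not memoized.

Let $Q_L(v)$ be the number of calls at depth $L$ when the oracle starts at $v$, so $Q_0(v)=1$. Put
$$D(v)=\max\{L:Q_L(v)>0\},\qquad D(G)=\max_vD(v).$$

The *parallel greedy algorithm* computes the same set $I$. In each round it selects every vertex that precedes all its remaining neighbours, and removes the selected vertices and their neighbours.

### Previous results

**Depth.** Blelloch, Fineman and Shun [1] proved that the parallel algorithm takes $O(\log\Delta\log n)$ rounds with high probability. Fischer and Noever [4] improved this to $O(\log n)$. Mitrović and Sheu [7] proved that $D(G)=O(\log n)$ with probability at least $1-n^{-5}$. The last two bounds are tight as functions of $n$ alone. Counting monotone paths gives $\Pr[D(v)\ge L]\le\Delta^L/(L+1)!$, which beats $O(\log n)$ only when $\Delta=o(\log n)$.

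**Number of calls.** Nguyen and Onak [8] bounded the expected number of calls from any vertex by $2^{O(\Delta)}$, and conjectured that the growth might be only quasi-polynomial. Yoshida, Yamamoto and Ito [9] proved the bound $1+|E|/n$ for a uniformly random starting vertex; see also [2]. For a worst-case vertex, Dalirrooyfard, Makarychev, Mitrović and Ramachandran [3] recently proved $\Delta^{O(1)}$ when $G$ is a tree.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for every graph of maximum degree at most $\Delta$, every vertex $v$ and every $\lambda\ge1$,
$$\sum_{L\ge0}\lambda^L\,\mathbb E\,Q_L(v)\le\Delta^{C\lambda}.$$

For $2\le\Delta\le n$ define
$$\Lambda=\frac{\ln n}{\ln(1+\ln n/\ln\Delta)}.$$

**Theorem 2.**

- (a) For every $\alpha>0$, $\ \Pr[D(G)\ge(2C+1+\alpha)\Lambda]\le n^{-\alpha}$.
- (b) For every vertex $v$ and integer $L\ge1$, $\ \Pr[D(v)\ge L]\le(eC\ln\Delta/L)^L$.
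- (c) For all large $n$ and all $2\le\Delta\le n$, some $n$-vertex graph of maximum degree at most $\Delta$ has $D(G)=\Omega(\Lambda)$ with probability at least $1-\exp(-n^{1/5})$.
- (d) For all $\Delta\ge2$ and $L\ge1$, some graph of maximum degree at most $\Delta$ has a vertex with $\Pr[D(v)\ge L]\ge(4+4L/\ln\Delta)^{-L}$.

The parallel algorithm removes $v$ by round $D(v)+1$. On the graph in (c), it needs $\Omega(\Lambda)$ rounds with the stated probability.

Since $\Lambda\le\log_2n$, part (a) contains the theorems of [7] and [4]. It improves both to $o(\log n)$ whenever $\Delta=n^{o(1)}$. By (b), each fixed vertex has depth $O(\log\Delta+\log(1/\varepsilon))$ with probability $1-\varepsilon$, independently of $n$.

Taking $\lambda=1$ in Theorem 1 answers the question of Nguyen and Onak and extends [3] to all graphs.

**Corollary 3.** From every vertex of every graph of maximum degree at most $\Delta$, the oracle makes at most $\Delta^C$ calls in expectation.

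Our constant $C$ is very large, and we do not optimize it. It cannot be smaller than $2$, by the $\Omega(\Delta^{2-\varepsilon})$ lower bound of Kapralov, Mitrović, Norouzi-Fard and Tardos [5]; see [3].

### Method and credit

We count connected structures, called *webs*, whose vertices survive the greedy process until prescribed times. Webs with few surviving neighbours are few, by the classical percolation bound for lattice animals. Webs with many surviving neighbours are unlikely to survive.

The difficulty is dependence. Conditioning on the early part of a web changes which vertices are alive later, while counting from $v$ must begin with the late part. We therefore allow each web to perturb the process near itself. We then find a path from $v$ to the earliest layer of the web whose survival does not depend on the perturbation. We count that path backwards in time and the rest of the web forwards.

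Several ingredients come from earlier work.

- The trade-off between degree and survival appears in [1, 4, 7]. An auxiliary process that forbids killing is used in [4, 7].
- Dyadic time scales, lowered survival thresholds and factorial ordering factors are used for trees in [3].
- Shortcutting a query path along a chord is used in [7].
- Lemma 7 is in the spirit of disagreement percolation.
- Our lower bound tunes the growth rate in the layered construction of [7]; compare [4].

The only external result we use is the Mecke formula.

## 2. Webs and rules

Fix $G$ and $v$. Write $N[X]$ for the closed neighbourhood of $X$. Put $J=\lceil\log_2(\Delta+1)\rceil$, and for integers $j\le J$ define
$$p_j=2^{\max(j,0)-J},\qquad a_j=\begin{cases}p_j/2,&j\ge1,\\ j,&j\le0.\end{cases}$$
Thus $a_J=1/2$. Set $a_{J+1}=\infty$. A time $t$ has *level* $j$ if $a_j\le t<a_{j+1}$. Negative times serve only as padding.

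We use the following immediate facts:

- $2^{-J}\le p_j\le1$ and $p_{j-1}\le p_j\le2p_{j-1}$;
- $(\Delta+1)p_j\le1$ for $j\le0$;
- $p_j/4\le a_j-a_{j-1}\le p_{j-1}$ for $1\le j\le J$.

### The Poisson process

A *point* is a triple $(u,t,c)$ consisting of a vertex $u$, a time $t\in(0,1/2)$ and a *colour* $c\in\{1,2,\dots\}$. A *configuration* is a finite set $\xi$ of points. Write $\xi_{<t}$ for its points of time less than $t$.

Process a configuration in order of time. A vertex $u$ is *alive at time $t$* if no accepted point of time less than $t$ has its vertex in $N[u]$. A point $(u,t,c)$ is *accepted* if $u$ is alive at time $t$. A sequence of vertex sets $(X_j)$ is *alive in $\xi$* if, for each $j$, every vertex of $X_j$ is alive at time $a_j$.

Give colour $c$ the mass $\gamma_c=1/(c(c+1))$, so that the masses sum to $1$. Let $\mu$ be the product of counting measure on $V$, Lebesgue measure and these masses. Let $\eta$ be a Poisson process of intensity $\mu$.

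The multivariate Mecke formula [6, Chapter 4] states that, for measurable $g\ge0$,
$$\mathbb E\sum_{\substack{q_1,\dots,q_r\in\eta\\ \text{distinct}}}g(q_1,\dots,q_r;\eta\setminus\{q_1,\dots,q_r\})=\int\mathbb E\,g(q_1,\dots,q_r;\eta)\,d\mu^r.\tag{1}$$

### Webs

A *web* with *base* $b\le0$ is a sequence $S=(S_b,\dots,S_{b+J})$ of nonempty vertex sets, called *layers*, such that:

- $G[S_b]$ is connected;
- for $j>b$, every component of $G[S_j]$ meets $S_{j-1}$;
- $v\in S_{b+J}$.

Its *profile* is the vector $k=(|S_b|,\dots,|S_{b+J}|)$. Write $|k|$ for the sum of the entries, so $|k|\ge J+1$. Its *weight* is
$$\operatorname{wt}(S)=\prod_jp_j^{|S_j\setminus S_{j-1}|},\qquad S_{b-1}=\varnothing.$$
A *run* of a vertex is a maximal interval of levels whose layers contain it. The weight has one factor $p_j$ for each run, where $j$ is the lowest level of that run.

Fix a linear order on $V$. A *mask* for a profile $k$ specifies a set of positions in each layer. There are $2^{|k|}$ masks. A fixed mask selects a subset of $S_j$ that depends only on $S_j$.

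### Rules

Let $h\ge1$ be an integer. An *$h$-rule* consists of a family $\mathcal W$ of webs with a common base and profile, together with measurable maps $\Phi_S$, $S\in\mathcal W$, from configurations to configurations. We require the following for every configuration $\xi$.

- **(R1)** For every $t$, the set $\Phi_S(\xi)_{<t}$ is determined by $\xi_{<t}$ and the layers $S_j$ with $a_j<t$.
- **(R2)** If $(u,t,c)\in\Phi_S(\xi)\setminus\xi$, then $u\in S_j$ for some $j$ with $a_j<t$.
- **(R3)** If $(u,t,c)\in\xi\setminus\Phi_S(\xi)$, then $c<h$, and $u\in N[S_j]$ for some $j$ with $a_j<t$.

Taking the supremum over all bases and all $h$-rules of profile $k$, define
$$Z_h(k)=\sup\sum_{S\in\mathcal W}\operatorname{wt}(S)\Pr[S\text{ is alive in }\Phi_S(\eta)].$$

**Proposition 4.** There is an absolute constant $C_0$ such that $Z_1(k)\le C_0^{|k|}$ for all $k$.

The proof uses a second quantity. A *spine* of $S$ is a sequence $T=(T_b,\dots,T_\ell)$, with $b\le\ell\le b+J$, of connected sets $T_j\subseteq S_j$ such that $v\in T_\ell$ and
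$$\varnothing\ne T_j\cap S_{j-1}\subseteq T_{j-1}\qquad(b<j\le\ell).$$
Put $T_j=\varnothing$ for all other $j$. Define $Z_h^*(k)$ in the same way as $Z_h(k)$, but using the event
$$\text{“}S\text{ is alive in }\Phi_S(\eta)\text{, and some spine of }S\text{ is alive in }\eta\text{.”}$$

Section 3 bounds $Z_h^*$ in terms of $\sqrt{Z_{h+1}}$. Section 4 bounds $Z_h$ in terms of $Z_h^*$ and solves the resulting recursion.

## 3. Webs with an unperturbed spine

**Lemma 5.** Let $A,R\subseteq V$ and $0<\rho\le1/2$. Then
$$\sum_X\rho^{|X\setminus R|}e^{-2\rho|N[X]\cap A|}\le2^{|R|},$$
where $X$ ranges over the subsets of $A$ such that every component of $G[X]$ meets $R$.

*Proof.* Fix $R_0\subseteq R\cap A$. Declare $R_0$ open, open each vertex of $A\setminus R$ independently with probability $\rho$, and close all other vertices. If $X\cap R=R_0$, then $X$ is the union of the open components meeting $R_0$ with probability at least
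$$\rho^{|X\setminus R|}(1-\rho)^{|N[X]\cap A|}.$$
These events are disjoint, and $1-\rho\ge e^{-2\rho}$. Sum over $R_0$. ∎

**Lemma 6.** $Z_h^*(k)\le(75h)^{|k|}\sqrt{Z_{h+1}(k)}$.

*Proof.* Put $K=|k|$ and $\rho_j=\gamma_hp_j/16$. Fix an $h$-rule and one of the $2^K$ masks. Restrict $\mathcal W$ to the webs in which this mask selects a spine $T=T(S)$. Let $E_S$ be the event that $S$ is alive in $\Phi_S(\eta)$ and $T$ is alive in $\eta$.

Let $A_j$ and $A_j^0$ be the sets of vertices alive at time $a_j$ in $\Phi_S(\eta)$ and in $\eta$, respectively. Define
$$M_S=\sum_j2\rho_j\Big(|N[S_j]\cap A_j|+|N[T_j]\cap A_j^0|\Big).$$
We bound the weighted sums of $\mathbf 1_{E_S}e^{-M_S}$ and $\mathbf 1_{E_S}e^{M_S}$, and then apply Cauchy–Schwarz.

**Step 1: counting.** We claim that, for every fixed $\eta$,
$$\sum_S\operatorname{wt}(S)\mathbf 1_{E_S}e^{-M_S}\le(128/\gamma_h)^K.\tag{2}$$

Put $R_j=S_{j-1}\cup T_j$. Also put $R'_\ell=\{v\}$ and $R'_j=T_{j+1}$ for $b\le j<\ell$. The spine condition gives
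$$|S_j\setminus S_{j-1}|=|S_j\setminus R_j|+|T_j\setminus T_{j-1}|.$$
Charging each run of $T$ at its highest level instead of its lowest cannot decrease the weight. Neither can dropping the factor for $v\in T_\ell$. Therefore
$$\operatorname{wt}(S)\le(16/\gamma_h)^K\prod_{j=b}^{\ell}\rho_j^{|T_j\setminus R'_j|}\prod_{j=b}^{b+J}\rho_j^{|S_j\setminus R_j|},$$
since the exponents sum to at most $K$.

First fix $T$ and sum over $S$, with the sum over $S_{b+J}$ innermost and the sum over $S_b$ outermost. By (R1), both $A_j$ and $R_j$ are determined by $\eta$, $T$ and the layers below $j$. Every component of $G[S_j]$ meets $R_j$, and $E_S$ forces $S_j\subseteq A_j$. So Lemma 5 bounds the sum over $S_j$ by $2^{|R_j|}$. The product of these bounds is at most $4^K$.

Next sum over $T$, with $T_b$ innermost and $T_\ell$ outermost. The sets $A_j^0$ depend only on $\eta$. Each $T_j$ is a connected subset of $A_j^0$ meeting $R'_j$. Lemma 5 gives the bound $\prod_j2^{|R'_j|}\le2^K$. This proves (2).

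**Step 2: change of measure.** We claim that
$$\sum_S\operatorname{wt}(S)\,\mathbb E[\mathbf 1_{E_S}e^{M_S}]\le(2e)^KZ_{h+1}(k).\tag{3}$$

For a configuration $\xi$, let $F_S(\xi)$ be the set of all possible points $(u,t,h)$ such that, for some $1\le j\le b+J$, we have $a_{j-1}<t<a_j$ and at least one of the following:

- $u\in N[S_j]$, and $u$ is alive at $t$ in $\Phi_S(\xi)$;
- $u\in N[T_j]$, and $u$ is alive at $t$ in $\xi$.

On $E_S$ we have $\eta\cap F_S(\eta)=\varnothing$. Indeed, the rule does not delete colour $h$. A point in this intersection would therefore be accepted in the relevant configuration, and would kill a vertex of $S_j$ or $T_j$ before time $a_j$.

Alive sets shrink over time, and $a_j-a_{j-1}\ge p_j/4$. Hence $\mu(F_S(\eta))$ is at least the sum of the terms of $M_S$ with $j\ge1$. Each term with $j\le0$ is at most $|S_j|$. Thus
$$M_S\le K+\mu(F_S(\eta)).\tag{4}$$

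Whether a point of time $t$ belongs to $F_S(\xi)$ depends on $\xi$ only through $\xi_{<t}$. Processing points in order of time shows that there is a unique subset $\tilde\eta\subseteq\eta$ satisfying
$$\tilde\eta\cap F_S(\tilde\eta)=\varnothing,\qquad \eta\setminus\tilde\eta\subseteq F_S(\tilde\eta).$$
Apply (1) to the $r$ points of $\eta\setminus\tilde\eta$, divide by $r!$, and sum over $r$. For every measurable $f\ge0$ this gives
$$\mathbb E f(\tilde\eta)=\mathbb E\Big[f(\eta)\,\mathbf 1\{\eta\cap F_S(\eta)=\varnothing\}\sum_{r\ge0}\frac{\mu(F_S(\eta))^r}{r!}\Big].$$
Together with (4), this implies
$$\mathbb E[\mathbf 1_{E_S}e^{M_S}]\le e^K\Pr[S\text{ is alive in }\Phi_S(\tilde\eta)].\tag{5}$$

Define a web $S'$ of base $b-1$ by $S'_{j-1}=S_j$, and put $\Psi_{S'}(\eta)=\Phi_S(\tilde\eta)$. We check that this is an $(h+1)$-rule.

- Because the mask is fixed, $\tilde\eta_{<t}$ is determined by $\eta_{<t}$ and the layers $S_j$ with $a_{j-1}<t$. This gives (R1).
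- Each newly deleted point has colour $h$, vertex in $N[S'_{j-1}]$ and time greater than $a_{j-1}$, for some $j$.
- The changes made by $\Phi_S$ still satisfy (R2) and (R3) after the shift.

The web $S'$ has profile $k$ and is alive whenever $S$ is. Also $\operatorname{wt}(S)\le2^K\operatorname{wt}(S')$. So (5) yields (3).

**Step 3.** By Cauchy–Schwarz, (2), (3) and $1/\gamma_h\le2h^2$,
$$\sum_S\operatorname{wt}(S)\Pr[E_S]\le(512eh^2)^{K/2}\sqrt{Z_{h+1}(k)}.$$
Sum over the masks and use $2\sqrt{512e}<75$. ∎

## 4. Finding a spine

The next lemma is deterministic.

**Lemma 7.** Fix an $h$-rule, a web $S\in\mathcal W$ and a configuration $\eta$. Suppose that $S$ is alive in $\omega=\Phi_S(\eta)$. Then there exist

- an induced path $v=u_0,\dots,u_m$ with $u_m\in S_b$,
- levels $b+J=j_0\ge\ell_0\ge j_1\ge\ell_1\ge\dots\ge j_m\ge\ell_m=b$,
- a set $P\subseteq\{1,\dots,m\}$ and points $Y=\{(u_i,t_i,c_i):i\in P\}\subseteq\eta$,

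with the following properties.

1. If $i\notin P$, then $u_i\in S_{j_i}$.
2. If $j<\ell_i$, then $u_i\notin S_j$.
3. The times $t_i$, $i\in P$, strictly decrease with $i$, and $t_i$ has level $j_i$.
4. Each $u_i$ is alive at time $a_{\ell_i}$ in both $\omega$ and $\eta\setminus Y$.

*Proof.* Going forward in time, *taint* vertices by two rules. Write $\theta(u)$ for the first time $u$ is tainted, with $\theta(u)=\infty$ if it never is.

- **(T1)** At time $a_j$, taint every vertex of $N[S_j]$ that is then alive in $\omega$.
- **(T2)** Call a point $(w,t,c)\in\eta\cup\omega$ *marked* if $\theta(w)<t$. At time $t$, it taints every vertex of $N[w]$ that is then alive in $\omega$.

We have $\theta\ge a_b$ everywhere, and $\theta(u)\le a_j$ for $u\in S_j$.

**Removing marked points.** Let $Y$ be any set of marked points of $\eta$. Let $\kappa_1(u)$ and $\kappa_2(u)$ be the times of the first accepted point in $N[u]$, in $\omega$ and in $\eta\setminus Y$ respectively. Either may be infinite. We claim that
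$$\min(\kappa_1(u),\theta(u))=\min(\kappa_2(u),\theta(u))\qquad\text{for all }u.\tag{6}$$

Otherwise choose a counterexample $u$ minimizing $s=\min(\kappa_1(u),\kappa_2(u))$. Then $s<\theta(u)$. Some point $q=(w,s,c)$ with $w\in N[u]$ is an accepted point of exactly one of the two configurations.

The point $q$ is unmarked, since otherwise (T2) would give $\theta(u)\le s$. Hence $\theta(w)\ge s$. By minimality of $s$, the vertex $w$ has the same status at time $s$ in both configurations, so it is alive in both. Therefore $q$ belongs to only one of them.

As $q\notin Y$, it lies in the symmetric difference of $\omega$ and $\eta$. By (R2) and (R3), $w\in N[S_j]$ for some $j$ with $a_j<s$. Now (T1) gives $\theta(w)\le a_j<s$, a contradiction. This proves (6).

**Tracing the taint backwards.** An *anchor* is a pair $(u,t)$ of one of two kinds:

- a *layer anchor*, where $t=a_j$ and $u\in S_j$;
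- a *point anchor*, where $\eta$ contains a marked point $(u,t,c)$.

In both cases $\theta(u)\le t$, and for point anchors the inequality is strict. A *descent* is a sequence of anchors $(u_0,t_0),\dots,(u_m,t_m)$ with
$$u_{i+1}\in N[u_i],\qquad t_{i+1}\le\theta(u_i),\qquad u_m\in S_b.$$

Every anchor $(u,t)$ begins a descent. We prove this by induction on $\theta(u)$, which takes finitely many values.

Suppose $u$ was first tainted by a marked point $(w,\theta(u),c)$. If this point is in $\eta$, it supplies a point anchor at $w$. Otherwise (R2) supplies a layer anchor $(w,a_j)$ with $a_j<\theta(u)$. Since $\theta(w)<\theta(u)$, induction applies.

Suppose instead that $u$ was first tainted by (T1) at time $a_j$. If $j=b$, one step to a vertex of $N[u]\cap S_b$ finishes the descent. If $j>b$, follow a path in $G[S_j]$ from $N[u]$ to $S_{j-1}$, using layer anchors of time $a_j$. All its vertices have $\theta\le a_j$, and the last has $\theta<a_j$. Stop at the first vertex with $\theta<a_j$ and apply induction.

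Now take a shortest descent beginning with $(v,a_{b+J})$. If $u_{i+1}=u_i$, we could omit the anchor with index $i+1$. If $u_{i'}\in N[u_i]$ with $i'\ge i+2$, we could skip the anchors between them, because $t_{i'}\le t_{i+1}\le\theta(u_i)$. So the vertices form an induced path.

Let $j_i$ and $\ell_i$ be the levels of $t_i$ and $\theta(u_i)$. Let $P$ index the anchors that are not layer anchors, and let $Y$ contain one marked point for each. Properties 1–3 follow from the definitions. Property 4 follows from (6), since $u_i$ is alive in $\omega$ at time $\theta(u_i)$. ∎

For profiles $k'\ge k$ (coordinatewise), let $(k'-k)!$ denote the product of the factorials of the entries of $k'-k$.

**Lemma 8.** $\displaystyle Z_h(k)\le\sum_{k'\ge k}\frac{2^{13|k'|}}{(k'-k)!}\,Z_h^*(k')$.

*Proof.* Fix an $h$-rule of profile $k$. A *skeleton* consists of a web $S\in\mathcal W$ together with a path, levels and a set $P$ as in Lemma 7, satisfying properties 1 and 2. This notion involves no randomness.

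**Enlarging the web.** Given a skeleton, put $\ell_{m+1}=b$ and
$$T_j=\{u_i:\ell_{i+1}\le j\le\ell_i\},$$
$$S_j^+=S_j\cup T_j\cup\{u_i:i\notin P,\ \ell_i<j\le j_i\}.$$
For $b\le j\le\ell_0$ the set $T_j$ is a nonempty subpath, and consecutive such sets intersect. Also $u_m\in T_b\cap S_b$. Every vertex in the third part of $S_j^+$ belongs to $S_{j-1}^+$. Hence $S^+$ is a web.

By property 2, the lowest layer of $S^+$ containing $u_i$ has level $\ell_{i+1}$. It follows that $T$ is a spine of $S^+$. In the situation of Lemma 7, $S^+$ is alive in $\omega$ and $T$ is alive in $\eta\setminus Y$.

Let $k'$ be the profile of $S^+$, and put $K'=|k'|$.

**Comparing weights.** The interval of levels added for $u_i$ merges with some old runs of $u_i$, possibly none. The product of their factors is replaced by $p_{\ell_{i+1}}$. That product is at most $1$, and it is at most $p_{j_i}$ when $i\notin P$. Thus
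$$\operatorname{wt}(S)\prod_{i\in P}p_{j_i}\le\operatorname{wt}(S^+)\prod_{i=0}^m\frac{p_{j_i}}{p_{\ell_{i+1}}}\le4^J\operatorname{wt}(S^+).\tag{7}$$
The last step uses $\sum_i(j_i-\ell_i)\le J$ and $\sum_i(\ell_i-\ell_{i+1})\le J$.

Let $\nu_j=|\{i\in P:j_i=j\}|$. If $u_i\in S_j^+\setminus S_j$, then either $i\in P$ and $j_i=j$, or $j\in[\ell_i,j_i)$, or $j\in[\ell_{i+1},\ell_i)$. Each of the last two cases holds for at most one $i$. So $|S_j^+\setminus S_j|\le\nu_j+2$. Since $d!\le4^d\nu!$ whenever $d\le\nu+2$,
$$\prod_j\frac1{\nu_j!}\le\frac{4^{K'}}{(k'-k)!}.\tag{8}$$

**Types.** The *type* of a skeleton records $k'$, $m$, $P$, the sequences $(j_i)$ and $(\ell_i)$, and three masks. In each layer $S_j^+$, these masks select

- the old layer $S_j$,
- the subpath $U_j=\{u_i:\ell_i=j\}$,
- the first vertex of $U_j$, if there is one.

We have $m+1\le K'$ and $J+1\le K'$. Given $k'$, there are at most $4^{K'}$ choices for $(m,P)$, at most $4^{K'}$ for each of the two monotone sequences, and at most $8^{K'}$ for the masks. So there are at most $2^{9K'}$ types.

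For a fixed type, $S_j^+$ determines $S_j$. It also determines every $u_i$ with $\ell_i=j$, because $U_j$ induces a path whose first vertex is known. In particular, $S^+$ determines the skeleton.

**A new rule.** By Lemma 7, a union bound and (1), the sum $\sum_S\operatorname{wt}(S)\Pr[S\text{ is alive in }\Phi_S(\eta)]$ is at most
$$\sum_{\text{types}}\int\sum_{\substack{\text{skeletons}\\ \text{of the type}}}\operatorname{wt}(S)\Pr\big[S^+\text{ is alive in }\Phi_S(\eta\cup Y),\ T\text{ is alive in }\eta\big].\tag{9}$$
The integral is over the times and colours $(t_i,c_i)_{i\in P}$ satisfying property 3. Its domain has measure at most $\prod_{i\in P}p_{j_i}\big/\prod_j\nu_j!$. After discarding a null set, we may assume $t_i>a_{j_i}$ for all $i\in P$.

Fix the type, times and colours, and put $\Psi_{S^+}(\eta)=\Phi_S(\eta\cup Y)$. This is an $h$-rule on the family of enlarged webs. Indeed, for each point $(u_i,t_i,c_i)$ of $Y$, the layer $S^+_{\ell_i}$ contains and determines $u_i$, and $t_i>a_{\ell_i}$. So inserting $Y$ respects (R1) and (R2). The subsequent changes by $\Phi_S$ respect (R1)–(R3), because $S_j^+$ contains and determines $S_j$.

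By (7) and (8), each type therefore contributes at most $4^J4^{K'}Z_h^*(k')/(k'-k)!$ to (9). Summing over types proves the lemma. ∎

**Proof of Proposition 4.** Let $\beta_h$ be the least $\beta\ge1$ such that
$$Z_h(k)\le\beta^{|k|}e^{\beta(J+1)}\qquad\text{for all }k.$$
Trivially $Z_h(k)\le n^{|k|}$, so $\beta_h\le n$ for every $h$.

Put $B=75\cdot2^{13}$ and $x=Bh\sqrt{\beta_{h+1}}$. Lemmas 6 and 8 give
$$Z_h(k)\le e^{\beta_{h+1}(J+1)/2}\sum_{k'\ge k}\frac{x^{|k'|}}{(k'-k)!}=x^{|k|}e^{(x+\beta_{h+1}/2)(J+1)}.$$
Hence
$$\beta_h\le x+\tfrac12\beta_{h+1}\le B^2h^2+\tfrac34\beta_{h+1}.$$
The sequence $(\beta_h)$ is bounded, so iteration yields
$$\beta_1\le B^2\sum_{h\ge1}h^2(3/4)^{h-1}=112B^2.$$
The proposition follows because $J+1\le|k|$. ∎

## 5. Proof of Theorem 1

Generate the random order by independent exponential ranks $\pi(u)$ of mean $1$. For $0\le j\le J$, a rank has level $j$ with probability at most $p_j$.

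The *inhibitor* of a vertex $u\notin I$ is its earliest neighbour in $I$. Such a vertex calls exactly its neighbours up to and including its inhibitor. A vertex of $I$ calls all its earlier neighbours.

A *query path* is a path in which each vertex calls the next. Its *length* is its number of edges. Thus $Q_L(v)$ counts the query paths of length $L$ from $v$. We first count the paths whose two ends lie outside $I$.

### Ladders

Take such a path. List its vertices outside $I$ in increasing rank as $x_1,\dots,x_r=v$, and let $y_i$ be the inhibitor of $x_i$.

For $i\ge2$, the path goes from $x_i$ to $x_{i-1}$ either directly or through $y_i$. In the first case call step $i$ *short* and put $z_i=x_i$. In the second call it *long* and put $z_i=y_i$. Put $z_1=x_1$. In both cases $x_{i-1}$ precedes $y_i$, so
$$\pi(y_1)<\pi(x_1)<\pi(y_2)<\dots<\pi(y_r)<\pi(x_r).\tag{10}$$
Writing $\sim$ for adjacency, we also have
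$$x_r=v,\qquad y_i\sim x_i,\qquad x_{i-1}\sim z_i\ \ (i\ge2),\qquad y_i\not\sim x_{i'}\ \ (i<i').\tag{11}$$
The last condition holds because $y_{i'}$ is the earliest neighbour of $x_{i'}$ in $I$.

A *shape* specifies $r$, which steps are short, and a nondecreasing sequence of $2r$ levels in $\{0,\dots,J\}$. A *ladder* of this shape is a tuple $(y_1,x_1,\dots,y_r,x_r)$ of distinct vertices satisfying (11). It is *realized* if (10) holds with the specified levels and each $y_i$ is the inhibitor of $x_i$. The query path is determined by its shape and its realized ladder.

Fix a shape, and let $g_i$ be the level specified for $y_i$. *Block $j$* is the sequence of pairs $(y_i,x_i)$ with $g_i=j$. Let $r_j$ be its number of pairs, and let $s_j$ be the number of short steps between consecutive pairs of this block. Put
$$d_j=2r_j-s_j,\qquad d=\sum_jd_j.$$
Then $r\le d$, and the query path has length at most $d$. We use the convention $0^0=1$.

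### The web of a ladder

Set $b=g_0=g_r-J$. For $b\le j\le g_r$ define
$$S_j=\{x_i,y_i:1\le i\le r,\ g_i=j\}\cup\{z_i:g_{i-1}\le j<g_i\}.$$
For $j<g_r$ the second set has exactly one vertex. That vertex belongs to $S_{j+1}$, and it is adjacent to the last $x_i$ of block $j$ if the block is nonempty. So every layer is connected and $S$ is a web.

The profile $k$ of $S$ depends only on the shape, and $|k|=2r+J$. The weight also depends only on the shape, and equals
$$W=\prod_{i=1}^rp_{g_{i-1}}p_{g_i}.$$

**Lemma 9.** Given the shape and the set $S_j$, there are at most $108^{r_j}r_j^{s_j}$ possibilities for block $j$.

*Proof.* Assume $r_j\ge1$. There are at most $3^{2r_j+1}\le27^{r_j}$ ways to choose which vertices of $S_j$ are the $x$'s of the block and which are its $y$'s. By (11), the adjacency matrix between these two sets is triangular with nonzero diagonal under any valid ordering. It therefore has a unique perfect matching, which determines the pairs.

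It remains to order the pairs. Draw an arc from a pair $(y,x)$ to a different pair $(y',x')$ if $x\sim y'$. By (11), all arcs point forwards in a valid order, and every long step follows an arc.

Generate an order at random as follows. At the first position and at each short step, choose uniformly among all $r_j$ pairs. At a long step, choose uniformly among the pairs whose last unplaced in-neighbour has just been placed, and abort if there are none.

Along a valid order, the sets of options at the long steps are disjoint and contain the required pairs. The product of their sizes is thus at most $2^{r_j}$. Each valid order has probability at least $2^{-r_j}r_j^{-s_j-1}$, so there are at most $4^{r_j}r_j^{s_j}$ valid orders. ∎

For each $j$ and each possible set $S_j$, number the possible blocks. Classify the ladders of our shape by the numbers of their blocks. There are at most $108^r\prod_jr_j^{s_j}$ classes. Within a class, $S_j$ determines block $j$.

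### Counting realized ladders

Fix a class and an increasing vector $\mathbf t$ of $2r$ ranks with the specified levels, none equal to any $a_j$. For a ladder in the class, let $t_u$ be the rank that $\mathbf t$ assigns to its vertex $u$, and define
$$\Phi_S(\eta)=\eta\cup\{(u,t_u,1):u\text{ is in the ladder and }t_u<1/2\}.$$
The layer $S_j$ contains and determines block $j$, whose ranks exceed $a_j$. So this is a $1$-rule.

Condition on a given ladder having ranks $\mathbf t$. Couple the remaining ranks with $\eta$ so that the rank of each vertex outside the ladder is the time of its first point, or is at least $1/2$ if it has no point.

Independently of these ranks, with probability $e^{-r}$ the process $\eta$ has no points on the $2r$ ladder vertices. On that event, $\Phi_S(\eta)$ reproduces the greedy process before time $1/2$, because only the first point at a vertex can be accepted.

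If the ladder is realized, then $x_i$ and $y_i$ survive until time $\pi(y_i)\ge a_{g_i}$. Hence
$$\Pr[\text{the ladder is realized}\mid\mathbf t]\le e^r\Pr[S\text{ is alive in }\Phi_S(\eta)].$$
By Proposition 4, these conditional probabilities sum over the class to at most $e^rC_0^{2r+J}/W$.

Let $n_j$ be the number of ladder vertices with specified level $j$. The probability that $2r$ independent ranks are increasing and have the specified levels is at most $\prod_jp_j^{n_j}/n_j!$. With $g_{r+1}=J$, the level of $x_i$ is at most $g_{i+1}$, so
$$\prod_jp_j^{n_j}\le\prod_{i=1}^rp_{g_i}p_{g_{i+1}}\le4^JW.$$
Also $n_j\ge2r_j-1$ and $s_j\le r_j$, which give
$$n_j!\ge4^{-r_j}(2r_j)!\ge4^{-r_j}r_j^{s_j}d_j!.$$

Integrate over $\mathbf t$ and sum over the classes. The expected number of realized ladders of our shape is at most
$$\frac{(432e)^r\,4^J\,C_0^{2r+J}}{\prod_jd_j!}\le\frac{C_1^{d+J}}{\prod_jd_j!}\tag{12}$$
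for an absolute constant $C_1$.

### Summing over shapes

Fix $(d_0,\dots,d_J)$. There are at most $2^d$ choices for $r$ and the set of short steps, and at most $2^{2d+J}$ choices for the levels. So at most $8^{d+J}$ shapes have this vector.

Let $\Sigma^*(v)$ be the sum of $\lambda^{\text{length}}$ over the query paths from $v$ with both ends outside $I$. By (12),
$$\mathbb E\,\Sigma^*(v)\le(8C_1)^J\prod_{j=0}^J\sum_{d_j\ge0}\frac{(8C_1\lambda)^{d_j}}{d_j!}=(8C_1)^Je^{8C_1\lambda(J+1)}=\Delta^{O(\lambda)}.$$
This holds for every vertex $v$.

Finally let $\Sigma(v)=\sum_L\lambda^LQ_L(v)$. If $v\notin I$, a query path from $v$ that ends in $I$ arises from one with both ends outside $I$ by appending the inhibitor of its last vertex. So $\Sigma(v)\le(1+\lambda)\Sigma^*(v)$. If $v\in I$, all its neighbours lie outside $I$, and this bound applies to each of them. In either case
$$\Sigma(v)\le1+\lambda(1+\lambda)\sum_{u\in N[v]}\Sigma^*(u).$$
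Taking expectations proves Theorem 1. ∎

## 6. Proof of Theorem 2

**Upper bounds.** Theorem 1 and Markov's inequality give
$$\Pr[D(v)\ge x]\le\lambda^{-x}\Delta^{C\lambda}\qquad(\lambda\ge1).$$
For (a), take $\lambda=1+\ln n/\ln\Delta$. Then $\Delta^\lambda\le n^2$ and $\lambda^\Lambda=n$, and a union bound over $v$ finishes the proof. For (b), take $\lambda=L/(C\ln\Delta)$ if this is at least $1$. Otherwise the claimed bound exceeds $1$.

**Parallel rounds.** A vertex of $I$ is selected at most one round after its last earlier neighbour is removed, and it calls all its earlier neighbours. A vertex outside $I$ is removed no later than its inhibitor, which it calls. By induction on rank, $v$ is removed by round $D(v)+1$.

**Lower bounds.** Put $\varphi=\Delta^{1/(2L)}$ if $\Delta\ge9$, and $\varphi=1$ otherwise. Take disjoint cliques $V_0,\dots,V_L$ with $|V_i|=\lfloor\varphi^i\rfloor$, and join consecutive cliques completely. The maximum degree is at most $3\sqrt\Delta\le\Delta$ in the first case and at most $2$ in the second.

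Let $f_i$ be the earliest vertex of $V_i$, so $f_0$ is the only vertex of $V_0$. Let $\mathcal E$ be the event $\pi(f_0)>\dots>\pi(f_L)$. Then
$$\Pr[\mathcal E]=\prod_{i=1}^L\frac{|V_i|}{|V_0|+\dots+|V_i|}\ge(4+4L/\ln\Delta)^{-L}.$$
To see the inequality for $\Delta\ge9$, note that each factor is at least
$$\frac{1-1/\varphi}{2}\ge\frac1{2+4L/\ln\Delta},$$
using $1-e^{-x}\ge x/(1+x)$. For $\Delta<9$, each factor is at least $1/(L+1)$, which also suffices.

On $\mathcal E$, the vertex $f_{i+1}$ is the earliest neighbour of $f_i$ and precedes it. So $D(f_0)\ge L$, proving (d). On the same event, each parallel round selects only the earliest vertex of the last remaining clique and removes at most two cliques. At least $(L+1)/2$ rounds are therefore needed.

For (c), take $L=\lfloor\Lambda/12\rfloor$. This tends to infinity with $n$, uniformly in $\Delta$. Put $x=\ln n/\ln\Delta\ge1$. Since $L\le\ln n$,
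$$\Pr[\mathcal E]\ge(4+4x)^{-L}\ge(1+x)^{-3L}\ge n^{-1/4}.$$
The construction has at most $(L+1)\sqrt n$ vertices. Take $\lfloor\sqrt n/(L+1)\rfloor$ disjoint copies and add isolated vertices to reach $n$. The events $\mathcal E$ for different copies are independent. For large $n$, at least one occurs with probability at least $1-\exp(-n^{1/5})$. ∎
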